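# A short proof that the first-order convergence law fails for random perfect graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Noy proved that some first-order sentence has no limiting probability in the uniformly random perfect graph. Their proof interprets arbitrary small graphs inside the random graph and then applies the arithmetization of Shelah and Spencer. We give a direct proof that needs neither step. Our sentence says that in some side clique every vertex has three, four or five private neighbours. Its probability tends to $1/2$ along $n=2^k$ and to $0$ along $n=3\cdot 2^k$. The main step is a single multinomial computation.

## 1. Introduction

Let $P_n$ be chosen uniformly from the perfect graphs on $[n]=\{1,\dots,n\}$. First-order sentences are built from adjacency $\sim$, equality, Boolean connectives and quantifiers over vertices. We write *whp* for "with probability tending to 1".

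### Previous work

Prömel and Steger [6] determined the structure of almost all perfect graphs. McDiarmid and Yolov [2] turned this into a sampling procedure. Using that procedure, Müller and Noy [3, Theorem 1] proved:

> There is a first-order sentence $\varphi$ such that $\lim_{n\to\infty}\mathbb P(P_n\models\varphi)$ does not exist.

Theirs is the only earlier proof I know of. After identifying the central clique (defined in Section 2), it has four steps.

1. It finds definable vertex sets of every size up to $\ln\ln\ln n$.
2. It shows that every graph on the union of two such sets is encoded in the random graph, and translates arbitrary sentences through this encoding.
3. It compares the sizes of definable sets by means of encoded matchings.
4. It applies this to two sentences, taken from the arithmetization of Shelah and Spencer [7], whose spectra depend on $\log^* n \bmod 100$.

The same paper also proves a separate undecidability theorem, which is not treated here.

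### What is new

We replace all four steps by a direct calculation for one explicit sentence.

Call a vertex a *hub* if it has three distinct, pairwise non-adjacent neighbours. For a non-hub $x$, let $K(x)$ consist of $x$ and its non-hub neighbours. A *private neighbour* of $u\in K(x)$ is a hub whose only neighbour in $K(x)$ is $u$. Our sentence is

> $\varphi$: there is a non-hub $x$ such that every $u\in K(x)$ has 3, 4 or 5 private neighbours.

Here it is in full. As usual, $\exists^{\ge j}v$ is the first-order abbreviation for "there are $j$ distinct vertices $v$ such that".

$$
\begin{aligned}
\mathrm{Hub}(x)&:=\exists y_1\exists y_2\exists y_3\Big[\bigwedge_i x\sim y_i\ \wedge \bigwedge_{i<j}(y_i\ne y_j\wedge y_i\not\sim y_j)\Big],\\
\mathrm{In}(x,u)&:=\neg\mathrm{Hub}(u)\wedge(u=x\vee u\sim x),\\
\mathrm{Priv}(x,u,v)&:=\mathrm{Hub}(v)\wedge\forall w\,\big[\mathrm{In}(x,w)\to(v\sim w\leftrightarrow w=u)\big],\\
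\varphi&:=\exists x\Big[\neg\mathrm{Hub}(x)\wedge\forall u\Big(\mathrm{In}(x,u)\to\big(\exists^{\ge3}v\,\mathrm{Priv}(x,u,v)\wedge\neg\exists^{\ge6}v\,\mathrm{Priv}(x,u,v)\big)\Big)\Big].
\end{aligned}
$$

**Theorem 1.** *As $k\to\infty$,*

$$
\mathbb P(P_{2^k}\models\varphi)\to\tfrac12
\qquad\text{and}\qquad
\mathbb P(P_{3\cdot2^k}\models\varphi)\to0 .
$$

*In particular, $\mathbb P(P_n\models\varphi)$ does not converge.*

This gives the Müller–Noy theorem in full. It also shows that the oscillation can occur within a constant factor of $n$, rather than on the scale of the tower function. The proof uses no result from logic and no result from [3]. Its only inputs are three published facts about the sampling procedure, on which [3] also relies.

**The idea.** In a side clique of size $t$, the numbers of private neighbours behave like $t$ independent Poisson variables with mean about $(n/2)2^{-t}$. If $n=2^k$, a suitable $t$ makes this mean $4$, and some clique has all its counts in $\{3,4,5\}$. If $n=3\cdot2^k$, the mean jumps from $6$ to $3$ as $t$ increases, and no clique does.

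**Credit.** Two ideas come from [3]: recognising the central clique by its hubs, and looking at side cliques of size about $\log_2 n$. Obtaining non-convergence from the integrality of a parameter of logarithmic size is familiar from existential monadic second-order logic on $G(n,1/2)$; see Le Bars [1] and Popova and Zhukovskii [5].

## 2. The model

Following [2], generate a graph $G_n$ on $[n]$ as follows.

- Choose $m\in\{0,\dots,n\}$ with probability proportional to $\binom nm2^{m(n-m)}B_{n-m}$, where $B_j$ is the $j$th Bell number. Make a uniformly random $m$-set $C$ into a clique, the *central clique*.
- Take a uniformly random set partition of $[n]\setminus C$ and make each block into a clique. These are the *side cliques*.
- Add each edge between $C$ and $[n]\setminus C$ independently with probability $1/2$. Add no other edges.

We use the following facts. Theorem numbers refer to the arXiv version of [2].

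**(A)** [2, Theorem 2.3] Choose between $G_n$ and its complement $\overline{G_n}$ by a fair coin. The result is at total variation distance $o(1)$ from $P_n$. Hence

$$
\mathbb P(P_n\models\varphi)=\tfrac12\,\mathbb P(G_n\models\varphi)+\tfrac12\,\mathbb P(\overline{G_n}\models\varphi)+o(1).\tag{1}
$$

**(B)** [2, Theorem 2.5, in a weak form] Whp $|m-n/2|\le\sqrt n$.

**(C)** (Pittel [4]; a special case of [2, Theorem 2.7].) Let $re^r=N$ and $\mu=r^t/t!$, where $1\le t\le N$. A uniformly random partition of an $N$-set has fewer than $\mu/2$ blocks of size $t$ with probability $O(e^{-\mu/16})$, uniformly in $t$.

Put $h=\lfloor\log_2n\rfloor-3$. Given $m$ as in (B), apply (C) with $N=n-m$ and $t=h$. Then $r=(1+o(1))\ln n$, so Stirling's formula gives

$$
\mu^{1/h}=(1+o(1))\,\frac{er}{h}\longrightarrow e\ln2=1.884\ldots
$$

Thus $\mu/2\ge1.88^h$ for large $n$, and whp

$$
|m-n/2|\le\sqrt n\quad\text{and at least }1.88^{\,h}\text{ side cliques have size }h.\tag{2}
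$$

From now on $n$ is large, and we condition on a central clique and side cliques satisfying (2). Only the edges between $C$ and $[n]\setminus C$ remain random. All estimates below are uniform over the choices satisfying (2), so the limits we obtain also hold unconditionally.

## 3. The proof

**Lemma 2.** *Whp the hubs of $G_n$ are exactly the vertices of $C$, and every vertex is a hub of $\overline{G_n}$.*

*Proof.* A vertex outside $C$ is never a hub of $G_n$, since its neighbourhood is covered by two cliques.

As $1.88>\sqrt2$, (2) provides at least $3\lceil\sqrt n\rceil$ side cliques of size $h\ge3$, and also $m\ge3\lceil\sqrt n\rceil$. So in each remaining case we can fix $\lceil\sqrt n\rceil$ disjoint triples, each an independent set in the graph concerned:

- for $v\in C$ and the graph $G_n$, triples meeting three different side cliques;
- for $v\in C$ and the graph $\overline{G_n}$, triples each inside a side clique;
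- for $v\notin C$ and the graph $\overline{G_n}$, triples inside $C$.

In that graph, $v$ is joined to the whole of each triple independently with probability $1/8$. The lemma therefore fails with probability at most $2n(7/8)^{\sqrt n}=o(1)$. ∎

Call a side clique $K$ *good* if, for every $u\in K$, there are 3, 4 or 5 vertices of $C$ whose only $G_n$-neighbour in $K$ is $u$. When the conclusion of Lemma 2 holds, the sets $K(x)$ in $G_n$ are exactly the side cliques, and $\overline{G_n}$ has no non-hub and so fails $\varphi$. Hence

$$
\mathbb P(G_n\models\varphi)=\mathbb P(\text{some side clique is good})+o(1),
\qquad
\mathbb P(\overline{G_n}\models\varphi)=o(1).\tag{3}
$$

Let $p_t$ be the probability that a given side clique of size $t$ is good, and put

$$
\lambda_t=m2^{-t},\qquad
q(\lambda)=e^{-\lambda}\Big(\frac{\lambda^3}{3!}+\frac{\lambda^4}{4!}+\frac{\lambda^5}{5!}\Big).
$$

So $q(\lambda)$ is the probability that a Poisson variable of mean $\lambda$ lies in $\{3,4,5\}$.

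**Lemma 3.** *We have $p_t\le e^6\,q(\lambda_t)^t$ for every $t\ge1$, and $p_h\ge(1-o(1))\,q(\lambda_h)^h$.*

*Proof.* Let $K=\{u_1,\dots,u_t\}$ be a side clique. Write $\lambda=\lambda_t$ and $z=t2^{-t}\le1/2$, so that $mz=\lambda t$.

The $m$ vertices of $C$ have independent, uniformly random neighbourhoods in $K$. Fix $(a_1,\dots,a_t)\in\{3,4,5\}^t$, with sum $s\le5t$. The probability that the neighbourhood $\{u_i\}$ occurs exactly $a_i$ times for every $i$ is

$$
\frac{(m)_s}{a_1!\cdots a_t!}\,2^{-ts}(1-z)^{m-s}
=R_s\prod_{i=1}^t\frac{e^{-\lambda}\lambda^{a_i}}{a_i!},
\qquad
R_s:=\frac{(m)_s}{m^s}\,e^{mz}(1-z)^{m-s},
$$

where $(m)_s=m(m-1)\cdots(m-s+1)$. The products over $i$, summed over $\{3,4,5\}^t$, give $q(\lambda)^t$. So it suffices to bound $R_s$ uniformly for $s\le 5t$.

If $s>m$ then $R_s=0$. Otherwise, $1-z\le e^{-z}$ and $t^2/2^t\le9/8$ give

$$
R_s\le e^{sz}\le e^{5t^2/2^t}\le e^6 .
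$$

If $t=h$, then $s=O(\log n)$ and $z=O((\log n)/n)$. Since $1-z\ge e^{-z-z^2}$ for $0\le z\le1/2$,

$$
R_s\ge(1-s^2/m)\,e^{-mz^2}=1-o(1).\qquad∎
$$

*Proof of Theorem 1.* By (1) and (3), it suffices to show that whp some side clique is good when $n=2^k$, and whp none is good when $n=3\cdot2^k$. Using $e^3>20$ and $e^4<55$, we have

$$
q(3)=\frac{9.9}{e^{3}}<0.495,\qquad
q(4)=\frac{448}{15\,e^{4}}>0.54,\qquad
q(6)=\frac{154.8}{e^{6}}<0.495.\tag{4}
$$

**Case $n=2^k$.** Here $h=k-3$ and $\lambda_h\to4$. By Lemma 3 and (4), $p_h\ge0.54^h$ for large $k$. Different side cliques are good independently, because these events depend on disjoint sets of edges. By (2), the probability that none is good is at most

$$
(1-0.54^h)^{1.88^h}\le\exp\big(-(0.54\cdot1.88)^h\big)=\exp(-1.0152^h)\to0 .
$$

**Case $n=3\cdot2^k$.** Here $\lambda_{k-1}\to3$ and $\lambda_{k-2}\to6$, and no $\lambda_t$ lies strictly between $\lambda_{k-1}$ and $\lambda_{k-2}$. Since

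$$
q'(\lambda)=e^{-\lambda}\lambda^2(60-\lambda^3)/120,
$$

the function $q$ increases up to $\sqrt[3]{60}\in(3,6)$ and decreases afterwards. So by (4), for large $k$ we have $q(\lambda_t)\le0.495$ for every $t$. Now apply Lemma 3.

- If $t\ge k-\sqrt k$, then $p_t\le e^6\cdot0.495^{\,k-\sqrt k}=o(2^{-k})$.
- If $1\le t<k-\sqrt k$, then $\lambda_t\ge2^{\sqrt k}$, because $m\ge2^k$. As $q(\lambda)=O(e^{-\lambda/2})$, we get $p_t\le e^6\,q(2^{\sqrt k})=o(2^{-k})$.

Both bounds are uniform in $t$, and there are at most $n=3\cdot2^k$ side cliques. By the union bound, whp none is good. ∎

**Remark.** The oscillation can be made to run between $0$ and $1$. Obtain $\overline\varphi$ from $\varphi$ by replacing each $a\sim b$ with $(a\ne b\wedge a\not\sim b)$. Then $\psi=\varphi\vee\overline\varphi$ says that the graph or its complement satisfies $\varphi$. By (A) and (3), $\mathbb P(P_n\models\psi)=\mathbb P(G_n\models\varphi)+o(1)$. This tends to $1$ along $n=2^k$ and to $0$ along $n=3\cdot2^k$.
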